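\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Gaussian fluctuations for the XY model]
{An elementary proof of Gaussian fluctuations for the classical XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman and Wu showed that the rescaled gradient field of the XY model in a
bounded domain is asymptotically Gaussian when the inverse temperature grows
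at least logarithmically in the inverse lattice spacing. We give a short,
self-contained proof, based on one integration by parts and the power series
of the Gibbs weight. It works on any finite graph, needs no topological
assumption on the domain, and allows a wider range of temperatures.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the low temperature fluctuations of the classical XY
model. A configuration consists of an angle $\theta(x)$ at each vertex of a
subgraph of $\eps\Z^d$, $d\ge2$, and its formal energy is
\[
H=-\sum_{b}\cos\eta_b ,
\]
where $\eta_b\in[-\pi,\pi)$ is the increment of $\theta$ along the edge $b$,
taken modulo $2\pi$. At large inverse temperature $\beta$ the increments are
small and $H$ is almost quadratic. The spin-wave approximation
\cite{Dy} therefore predicts that $\sqrt\beta\,\eta$ looks like the gradient
of a Gaussian free field (GFF).

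Several consequences of this picture are classical. In $d=2$ there is no
magnetization \cite{MW}, and correlations at low temperature lie between two
power laws \cite{MS,FS}. In $d\ge3$ there is long range order at low
temperature \cite{FSS}. The spin-wave approximation also gives the leading
term of an asymptotic expansion of local correlations \cite{BFLLS}. Finer
results at fixed low temperature are recent. They include two-point
asymptotics for the Villain model \cite{DW,PW}, and a preprint \cite{O} on the
convergence of the planar spin field to the imaginary exponential of a GFF.

Newman and Wu \cite{NW} proved a central limit theorem for $\sqrt\beta\,\eta$
in every dimension $d\ge2$, assuming $\beta-9d|\log\eps|\to\infty$. They
exclude vortices by the contour estimate of \cite{BF} and couple the model to
a convex gradient field. They then homogenize that field by means of the
Helffer--Sj\"ostrand representation and a triangular array version of the
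Kipnis--Varadhan theorem, following \cite{NS,GOS}. Finally, they pass to
bounded domains through the harmonic coupling of \cite{M}. We know of no other
proof of their theorem. Vortex exclusion and convexity are also the basis of
the recent work \cite{DM} on order in random geometric graphs.

Our proof uses none of these tools, and has two steps. First, if $\eta_b$ is
replaced by $\sin\eta_b$, the central limit theorem follows from one
integration by parts. Second, the replacement has a small cost in $L^2$. The
second step needs cancellation between edges, since a term by term estimate
only gives a bound of order $\eps^{-d/2}/\beta$. We expand $\eta-\sin\eta$ in
the odd functions $\im(1-e^{i\eta})^k$, $k\ge2$. For each of them, the
positivity of the Fourier coefficients of $e^{\beta\cos}$ implies that the
covariance matrix is bounded by an explicit diagonal matrix.

The ingredients have a history. The integration by parts is the Ward identity
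familiar from \cite{MW,BFLLS}, and turning such an identity into a
differential equation for a characteristic function is the Stein--Tikhomirov
method \cite{T}. The expansion in currents is standard; see \cite{FS,EL1}. The
closest precedent for the second step is the covariance duality of van
Engelenburg and Lis \cite{EL2}. It is the case $k=1$ of our identity
\eqref{duality}, and they too obtain a variance bound by dropping a
nonnegative term. They also prove a central limit theorem for sums of
$\sin\eta$ along paths in the plane. What we add is the extension of the
duality to all $k$, with constants good enough to sum the series for $\eta$.

Section \ref{main} states the results. Section \ref{compare} compares $\eta$
with $\sin\eta$, and Section \ref{graphs} proves the central limit theorem on
finite graphs. Section \ref{bdd} specializes it to bounded domains and also
treats convex gradient fields. Section \ref{open} describes what remains open.

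\section{Main Results}\label{main}

Let $(\Lambda,\cE)$ be a finite graph with a fixed orientation of each edge,
and let $\partial\Lambda\subset\Lambda$. For $b=(x,y)\in\cE$ and
$f:\Lambda\to\R$, put $\nabla f(b)=f(y)-f(x)$. Let $d\theta$ be the uniform
probability measure on configurations $\theta\in[-\pi,\pi)^\Lambda$ that vanish
on $\partial\Lambda$, and let $\eta_b\in[-\pi,\pi)$ be congruent to
$\nabla\theta(b)$ modulo $2\pi$. The XY model is the probability measure
\begin{equation}\label{xy}
d\mu=Z^{-1}\prod_{b\in\cE}w(\eta_b)\,d\theta,
\qquad w(s)=e^{\beta(\cos s-1)}.
\end{equation}
We write $\E$ for its expectation and $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

The main example comes from a bounded domain $D\subset\R^d$, $d\ge2$. Here
$\Lambda=D^\eps=D\cap\eps\Z^d$, the edges join nearest neighbors, and
$\partial\Lambda$ consists of the vertices with a lattice neighbor outside $D$.
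We let $\beta=\beta(\eps)$, and for $\varphi\in C_0^\infty(D)$ we set
\begin{equation}\label{pairing}
\langle\tilde\eta^\eps,\varphi\rangle
=\eps^{d/2-1}\sqrt{\beta}\sum_{b\in\cE}\nabla\varphi(b)\,\eta_b .
\end{equation}

\begin{theorem}\label{thm:xy}
Assume that
\begin{equation}\label{temp}
\liminf_{\eps\to0}\frac{\beta(\eps)}{|\log\eps|}>2d .
\end{equation}
Then, for all $\varphi\in C_0^\infty(D)$ and $t\in\R$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\E\big[e^{it\langle\tilde\eta^\eps,\varphi\rangle}\big]
=\exp\Big[-\frac{t^2}{2}\int_D\sum_{\alpha=1}^d
\Big(\frac{\partial\varphi}{\partial x_\alpha}\Big)^2dx\Big].
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{NW}. Their hypothesis
$\beta(\eps)+9d\log\eps\to\infty$ implies \eqref{temp}, and we do not need $D$
to be smooth or discretely simply connected. We count each edge once, which is
the convention that gives the variance stated in \cite{NW}. Counting both
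orientations in \eqref{xy} and \eqref{pairing} would only replace
$(\beta,\varphi)$ by $(2\beta,\sqrt2\,\varphi)$.
\end{remark}

Theorem \ref{thm:xy} is a consequence of the following estimate, in which the
graph enters only through its number of edges. In particular, free and
periodic boundary conditions are allowed.

\begin{theorem}\label{thm:graph}
Consider \eqref{xy} on any finite graph, with $\beta\ge4$. Let
$f:\Lambda\to\R$ vanish on $\partial\Lambda$, and put
\begin{equation}\label{X}
X=\sqrt\beta\sum_{b}\nabla f(b)\,\eta_b,
\qquad \sigma^2=\sum_b\nabla f(b)^2 .
\end{equation}
Then
\[
\big|\E e^{iX}-e^{-\sigma^2/2}\big|
\le 21\,\sigma\big(\beta^{-1/4}\log\beta+\beta e^{-\beta/4}|\cE|^{1/2}\big)
+3\,\sigma^2\beta^{-1/2}.
\]
\end{theorem}

The same two steps give the companion result of \cite{NW} on gradient fields,
with no condition on the rate at which $\beta$ diverges. Now $\theta$ is real
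valued and vanishes on $\partial\Lambda$, $\eta_b=\nabla\theta(b)$, and the
Gibbs measure is
\begin{equation}\label{grad}
Z^{-1}\exp\Big[-\beta\sum_{b}V(\eta_b)\Big]
\prod_{x\in\Lambda\setminus\partial\Lambda}d\theta(x).
\end{equation}

\begin{theorem}\label{thm:grad}
Let $V\in C^2(\R)$ be even, with $V''$ Lipschitz, $\inf V''>0$ and $V''(0)=1$.
If $\beta(\eps)\to\infty$, then \eqref{limit} holds for the measure
\eqref{grad} on $D^\eps$.
\end{theorem}

\section{Comparison of the gradient with its sine}\label{compare}

In this section $\beta\ge4$, and we use the notation
\[
\lambda=\beta/2,\qquad M=6\sqrt\beta,\qquad m_k=k!\,\lambda^{-k},\qquad
z=z(s)=1-e^{is},\qquad z_b=z(\eta_b).
\]
For $a\in\R^{\cE}$, the Euclidean norm is denoted by $|a|$.

\subsection{The current expansion}

Let $p(j)=p_\lambda(j)=e^{-\lambda}\lambda^j/j!$ be the Poisson weights. Since
$|z|^2=z+\bar z=2-2\cos s$, we have
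\begin{equation}\label{poisson}
e^{-\lambda z}=\sum_{j\ge0}p(j)e^{ijs},\qquad
w=e^{-\lambda|z|^2}=e^{-\lambda z}e^{-\lambda\bar z}
=\sum_{j,l\ge0}p(j)p(l)e^{i(j-l)s}.
\end{equation}
Given nonnegative integers $(j_b,l_b)_{b\in\cE}$, define
\[
\hP\big((j_b,l_b)_{b\in\cE}\big)
=Z^{-1}\int\prod_{b}p(j_b)p(l_b)\,e^{i(j_b-l_b)\eta_b}\,d\theta .
\]
The function $\prod_b e^{i(j_b-l_b)\eta_b}$ is a character of the torus of
configurations, so its integral is $0$ or $1$. Thus $\hP\ge0$, and the total
mass of $\hP$ is $1$ by \eqref{poisson}. We write $\hE$ for expectation under
this probability measure.

\begin{lemma}\label{lem:edge}
For every edge $b$ and all integers $j,l,k\ge0$,
\[
\hP(j_b=j,\,l_b=l)\le M\,p(j)p(l),
\qquad \E|z_b|^{2k}\le M\,m_k .
\]
\end{lemma}

\begin{proof}
Summing over the variables of all other edges gives
\begin{equation}\label{marginal}
\hP(j_b=j,\,l_b=l)=p(j)p(l)\,\E\big[e^{i(j-l)\eta_b}/w(\eta_b)\big].
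\end{equation}
The probabilities with $j=l$ add up to at most $1$, so
$\E[1/w(\eta_b)]\sum_jp(j)^2\le1$. By \eqref{poisson}, and because
$w(s)\ge e^{-1/2}$ for $|s|\le\beta^{-1/2}$,
\[
\sum_jp(j)^2=\frac1{2\pi}\int_{-\pi}^{\pi}w(s)\,ds
\ge\frac{1}{\pi\sqrt{e\beta}}\ge\frac1M .
\]
Hence $\E[1/w(\eta_b)]\le M$. The first claim now follows from
\eqref{marginal}, and the second from
$|z|^{2k}\le m_k\,e^{\lambda|z|^2}=m_k/w$.
\end{proof}

\subsection{A variance bound}

\begin{lemma}\label{lem:var}
For every $k\ge1$ and $a\in\R^\cE$,
\[
\E\Big(\sum_ba_b\im z_b^k\Big)^2\le2M\,m_k\,|a|^2 .
\]
\end{lemma}

\begin{proof}
Let $c(j)=(-\partial_\lambda)^kp_\lambda(j)/p_\lambda(j)$. This is a real
polynomial in $j$ (a Charlier polynomial), so the series below converge
absolutely. Summing an exponential series gives
$\sum_jp_{\lambda-u}(j)p_{\lambda-v}(j)/p_\lambda(j)=e^{uv/\lambda}$. Applying
$\partial_u^k\partial_v^k$ at $u=v=0$, we get
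\begin{equation}\label{charlier}
\sum_jp(j)c(j)^2=m_k .
\end{equation}
Differentiating the first formula of \eqref{poisson} $k$ times in $\lambda$
gives $z^ke^{-\lambda z}=\sum_jp(j)c(j)e^{ijs}$. Multiply by
$e^{-\lambda\bar z}$ and take the imaginary part. Since complex conjugation
exchanges $j$ and $l$, the result is
\begin{equation}\label{odd}
(\im z^k)\,w=-i\sum_{j,l}\frac{c(j)-c(l)}2\;p(j)p(l)\,e^{i(j-l)s}.
\end{equation}

Put $g_b=\im z_b^k$ and $\gamma_b=(c(j_b)-c(l_b))/2$. For $b\ne b'$, expand
the integrand of $\E[g_bg_{b'}]$ using \eqref{odd} on $b$ and $b'$, and
\eqref{poisson} on the other edges. The two factors $-i$ give
$\E[g_bg_{b'}]=-\hE[\gamma_b\gamma_{b'}]$. The off-diagonal terms therefore
cancel in the identity
\begin{equation}\label{duality}
\E\Big(\sum_ba_bg_b\Big)^2+\hE\Big(\sum_ba_b\gamma_b\Big)^2
=\sum_ba_b^2\big(\E g_b^2+\hE\gamma_b^2\big).
\end{equation}
The second term on the left is nonnegative. On the right, Lemma
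\ref{lem:edge} and \eqref{charlier} give
\[
\E g_b^2\le\E|z_b|^{2k}\le Mm_k,\qquad
\hE\gamma_b^2\le M\sum_{j,l}p(j)p(l)\,\frac{c(j)^2+c(l)^2}{2}=Mm_k .
\qedhere
\]
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{prop:compare}
For every $a\in\R^\cE$,
\[
\sqrt\beta\,\Big\|\sum_ba_b(\eta_b-\sin\eta_b)\Big\|_2
\le21\,|a|\big(\beta^{-1/4}\log\beta+\beta e^{-\beta/4}|\cE|^{1/2}\big).
\]
\end{proposition}

\begin{proof}
We use the Taylor expansion of $is=\log(1-z)$ to order
$K=\lfloor\lambda\rfloor\ge2$. Let
\[
r(s)=s+\sum_{k=1}^K\frac{z(s)^k}{ik}.
\]
Then $r(0)=0$, and $z'=-i(1-z)$ gives $r'=1-(1-z)\sum_{k=0}^{K-1}z^k=z^K$. For
$|s|\le\pi$, the modulus $|z(s)|$ increases with $|s|$, so
$|r(s)|\le\pi|z(s)|^K$. Taking real parts and using $\im z=-\sin s$, we obtain
\[
s-\sin s=-\sum_{k=2}^K\frac{\im z^k}{k}+\re r(s).
\]
Now substitute $s=\eta_b$ and use the triangle inequality. Lemma \ref{lem:var}
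applies to each $k$, and Lemma \ref{lem:edge} to each remainder $r(\eta_b)$:
\begin{equation}\label{sum}
\Big\|\sum_ba_b(\eta_b-\sin\eta_b)\Big\|_2
\le|a|\sum_{k=2}^K\frac{\sqrt{2Mm_k}}{k}+\pi\sqrt{Mm_K}\sum_b|a_b| .
\end{equation}
Since $m_k/m_{k-1}=k/\lambda\le1$ for $k\le K$, we have $m_k\le m_2=8/\beta^2$
for $2\le k\le K$. The first term in \eqref{sum} is thus at most
$\sqrt{96}\,|a|\,\beta^{-3/4}\log\beta$. By Stirling's bound,
\[
m_K\le K!\,K^{-K}\le e\sqrt K\,e^{-K}\le e^2\sqrt\beta\,e^{-\beta/2}.
\]
As $\sum_b|a_b|\le|\cE|^{1/2}|a|$, the second term is at most
$\pi e\sqrt{6\beta}\,e^{-\beta/4}|\cE|^{1/2}|a|$. Both $\sqrt{96}$ and
$\pi e\sqrt6$ are less than $21$.
\end{proof}

\section{Fluctuations on finite graphs}\label{graphs}

\subsection{Integration by parts}

The next lemma applies both to the XY model, with $V=-\cos$, and to the
gradient fields of Theorem \ref{thm:grad}.

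\begin{lemma}\label{lem:ward}
Let $f$ vanish on $\partial\Lambda$, and put $a=\nabla f$, $\sigma=|a|$ and
$S=\sqrt\beta\sum_ba_bV'(\eta_b)$. Then
\[
\big|\E e^{iS}-e^{-\sigma^2/2}\big|
\le\frac12\sum_ba_b^2\,\E|1-V''(\eta_b)| .
\]
\end{lemma}

\begin{proof}
Let $\partial_f=\sum_{x\notin\partial\Lambda}f(x)\,\partial/\partial\theta(x)$
and $Q=\sum_ba_b^2V''(\eta_b)$. Because $f$ vanishes on $\partial\Lambda$,
\[
\partial_f\Big(\beta\sum_bV(\eta_b)\Big)=\sqrt\beta\,S,\qquad
\partial_fS=\sqrt\beta\,Q .
\]
The derivative $\partial_f\big(e^{itS-\beta\sum_bV(\eta_b)}\big)$ has integral
zero. For the XY model this holds because the function is smooth and periodic.
For \eqref{grad} it holds because the weight has Gaussian decay, while $V'$
and $V''$ grow polynomially. Hence $\E[Se^{itS}]=it\,\E[Qe^{itS}]$, and
$\psi(t)=\E e^{itS}$ satisfies
\[
\psi'(t)+t\sigma^2\psi(t)=t\,\E\big[(\sigma^2-Q)e^{itS}\big].
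\]
Solving this equation with $\psi(0)=1$ gives
\[
\big|\psi(1)-e^{-\sigma^2/2}\big|
=\Big|\int_0^1e^{-\sigma^2(1-t^2)/2}\,t\,\E\big[(\sigma^2-Q)e^{itS}\big]dt\Big|
\le\frac12\,\E|\sigma^2-Q| .
\]
Finally, $\sigma^2-Q=\sum_ba_b^2(1-V''(\eta_b))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}

Take $a=\nabla f$ and $S=\sqrt\beta\sum_ba_b\sin\eta_b$. Lemma \ref{lem:edge}
with $k=1$ gives $\E(1-\cos\eta_b)=\frac12\E|z_b|^2\le6\beta^{-1/2}$. By Lemma
\ref{lem:ward},
\[
\big|\E e^{iX}-e^{-\sigma^2/2}\big|
\le\|X-S\|_2+\big|\E e^{iS}-e^{-\sigma^2/2}\big|
\le\|X-S\|_2+3\sigma^2\beta^{-1/2}.
\]
Proposition \ref{prop:compare} bounds $\|X-S\|_2$, which proves the theorem.
\qed

\section{Bounded domains}\label{bdd}

Fix $t$ and $\varphi$, and let $f=t\,\eps^{d/2-1}\varphi$ on $D^\eps$. The
support of $\varphi$ is compact in $D$, so $f$ vanishes on $\partial\Lambda$
for small $\eps$. In the notation of \eqref{X} we have
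$X=t\langle\tilde\eta^\eps,\varphi\rangle$, and convergence of Riemann sums
gives
\begin{equation}\label{riemann}
\sigma^2=t^2\eps^d\sum_b\Big(\frac{\nabla\varphi(b)}{\eps}\Big)^2
\longrightarrow t^2\int_D\sum_{\alpha=1}^d
\Big(\frac{\partial\varphi}{\partial x_\alpha}\Big)^2dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:xy}]
By \eqref{temp}, $\beta\to\infty$, and there is $\kappa>2$ such that
$|\cE|\le C_D\,\eps^{-d}\le C_D\,e^{\beta/\kappa}$ for small $\eps$. Hence
$\beta e^{-\beta/4}|\cE|^{1/2}\to0$. Theorem \ref{thm:graph} and
\eqref{riemann} now give \eqref{limit}.
\end{proof}

For gradient fields, Section \ref{compare} is replaced by the Brascamp--Lieb
inequality \cite[Theorem 4.1]{BL}. It states that if $U\in C^2(\R^n)$ has
Hessian bounded below by a positive definite matrix $A$, then under the
probability measure proportional to $e^{-U}$, every square integrable
$F\in C^1(\R^n)$ satisfies
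$\operatorname{Var}F\le\E[\operatorname{grad}F\cdot A^{-1}\operatorname{grad}F]$.

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Let $c=\inf V''$, and let $L$ be the Lipschitz constant of $V''$. The linear
map $B:\theta\mapsto\eta$ is injective, because every vertex is connected to
$\partial\Lambda$. We may therefore take $A=c\beta B^{T}B$. The matrix
$B(B^{T}B)^{-1}B^{T}$ is an orthogonal projection, and \eqref{grad} is
invariant under $\theta\mapsto-\theta$. So for every odd $h\in C^1(\R)$ of
polynomial growth and every $a\in\R^\cE$,
\[
\E\Big(\sum_ba_bh(\eta_b)\Big)^2
\le\frac1{c\beta}\sum_ba_b^2\,\E\big[h'(\eta_b)^2\big].
\]
Taking $h(s)=s$ and a single edge gives $\E\eta_b^2\le1/(c\beta)$, and hence
$\E(1-V''(\eta_b))^2\le L^2/(c\beta)$. Taking $h(s)=s-V'(s)$ and $a=\nabla f$
then gives $\E(X-S)^2\le L^2\sigma^2/(c^2\beta)$. By Lemma \ref{lem:ward},
\[
\big|\E e^{iX}-e^{-\sigma^2/2}\big|
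\le\frac{L\sigma}{c\sqrt\beta}+\frac{L\sigma^2}{2\sqrt{c\beta}}
\longrightarrow0,
\]
and \eqref{riemann} finishes the proof.
\end{proof}

\section{Open Questions}\label{open}

Newman and Wu expect \eqref{limit} to hold for the XY model whenever
$\beta(\eps)\to\infty$. We do not prove this. Section \ref{graphs} does prove
the corresponding statement for $\sin\eta$ in place of $\eta$. The rate
\eqref{temp} is needed only for the last term of \eqref{sum}, where the
remainders $r(\eta_b)$ are added without using any cancellation. Each has norm
at most $C\sqrt\beta\,e^{-\beta/4}$, and $\re r$ is an odd function. The
conjecture would follow from a bound like that of Lemma \ref{lem:var} for
$\re r$, with a constant that is $o(1/\beta)$ uniformly in $\eps$.

\end{document}
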